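\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{parskip,amsmath,amssymb,amsthm,algorithm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\spn}{span}

\title{Optimal Online Matroid Intersection\\ with Indivisible Items in Large Supply}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online matroid intersection, items arrive in adversarial order and each offers some elements of a matroid. An algorithm takes at most one element per item and must keep its selection independent. The problem extends online bipartite matching to constraints such as nested capacities, forests and linear independence. Its fractional version has optimal competitive ratio $1-\frac1e$. With indivisible items and an arbitrary matroid, the best published ratio we know of is the $\frac12$ of the greedy algorithm, even if every item comes in many copies. This raises a question: \emph{can an integral algorithm reach $1-\frac1e$ with no assumption on the matroid?}

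We settle the question for items in large supply. One randomized algorithm is $(1-\frac1e-\sqrt{2/b})$-competitive on every matroid whenever each type of item arrives at least $b$ times, and no algorithm beats $1-\frac1e$ for any $b$. The guarantee allows agent weights and extends to some instances without repeated items, but we do not settle the unrestricted case $b=1$. Our auxiliary objective resembles Patton's, which averages the value of an allocation over all scaled-down copies of the market. A matroid cannot be scaled down, so ours averages over a nested family of random independent sets, and we show that this family can be built online.
\end{abstract}

\section{Introduction}

In many allocation problems, whether a request can be served depends jointly on all the earlier choices. A server may share limits with its rack and its data center, and a new link is useful only if it closes no cycle. \emph{Online matroid intersection} models such problems. Each arriving item $j$ offers a set $A_j$ of elements of a matroid, and the algorithm must at once take one of them or pass, keeping its selection independent. Its \emph{competitive ratio} compares the expected value of this selection with the best one in hindsight.

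Taking any available element is $\frac12$-competitive for the number of elements selected. For a partition matroid the problem is online bipartite matching, where the \textsc{Ranking} algorithm of Karp, Vazirani and Vazirani \cite{KVV90} achieves the optimal ratio $1-\frac1e\approx0.632$. Aggarwal, Goel, Karande and Mehta \cite{AGKM11} extended it to weighted offline vertices. Beyond matchings, this ratio has been reached in four settings.

\begin{enumerate}
\item \textbf{Divisible Items.} Wang and Wong \cite{WW16}, Zhang and Conitzer \cite{ZC20}, and Hathcock, Jin, Patton, Sarkar and Zlatin \cite{HJPSZ24} gave fractional algorithms under matroid and polymatroid constraints. Patton \cite{Pat26} then covered every concave objective with diminishing returns.
\item \textbf{Small Bids.} The algorithm of \cite{HJPSZ24} can be made integral, at a loss of $O(\epsilon)$, if each element's size is at most an $\epsilon$ fraction of each of its nonzero marginal capacities. For unit elements of a matroid this forces $\epsilon\ge1$.
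\item \textbf{One Option per Agent.} If the matroid is a direct sum and each item offers at most one element of each summand, a version of \textsc{Ranking} is optimal \cite{HJPSZ24}. For a connected matroid, this condition leaves each item a single option.
\item \textbf{Random Order.} An integral algorithm attains $1-\frac1e$ when the items arrive in uniformly random order \cite{WW16}.
\end{enumerate}

None of these results improves on greedy when items are indivisible, the order is adversarial and the matroid is arbitrary. This is so even in \emph{large supply}, where each item comes in many copies. Large supply does not turn the problem into a fractional one: an element can still be selected only once, and no online rounding scheme is lossless (Proposition~\ref{prop:limits}). We therefore ask:
\begin{quote}
Can an integral algorithm for online matroid intersection reach the ratio $1-\frac1e$ with no assumption on the matroid?
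\end{quote}
We show that in large supply it can, and hence that the optimal ratio there is $1-\frac1e$.

\subsection{Our Results}

We state the problem with agent weights, so that it contains vertex-weighted matching. The usual unweighted problem is the case of one agent of weight $1$.

\begin{definition}\label{def:omi}
An instance of \emph{online matroid intersection (OMI)} consists of a matroid $M=M_1\oplus\dots\oplus M_m$ on a finite set $A$, and a partition of $A$ into \emph{items} $A_1,\dots,A_n$. Each $M_i$ is an arbitrary matroid, owned by agent $i$, and each of its elements $a$ has weight $w(a)=w_i>0$.

When item $j$ arrives, the algorithm learns its elements and their weights, and may query the rank of any subset of $A_1\cup\dots\cup A_j$. It then irrevocably adds at most one element of $A_j$ to a set $I$, which must stay independent. The goal is to maximize $w(I)$. The instance is fixed in advance, and $\OPT$ denotes its offline optimum.
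\end{definition}

Two items have the same \emph{type} if they have the same span in $M$, for example if they offer parallel copies of the same elements. An instance has \emph{supply $b$} if every type that occurs does so at least $b$ times. Different types may be interleaved in any order.

\begin{theorem}\label{thm:supply}
There is a randomized algorithm for OMI that is $(1-\frac1e-\sqrt{2/b})$-competitive on instances with supply $b$, for all $b$ simultaneously. It makes $O(|A|\log (n+1))$ rank queries. For no $b$ does any algorithm have a ratio above $1-\frac1e$ on these instances.
\end{theorem}

We derive this from a bound that holds on every instance. The benchmark may use an item many times at once, as long as it uses the item at most once on average.

\begin{definition}\label{def:bundled}
A \emph{bundled solution} is a random family $(c_j,O_j)_{j\in[n]}$ with finitely many outcomes, where the \emph{capacities} $c_j$ are nonnegative integers, such that
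\begin{enumerate}
\item $\E[c_j]\le1$ for every $j$, and
\item in every outcome, $O_j\subseteq\spn(A_j)$ and $|O_j|\le c_j$ for every $j$, the sets $O_j$ are disjoint, and their union is independent.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
For every instance of OMI and every bundled solution, Algorithm~\ref{alg:main} satisfies
\[
\E[w(I)]\ \ge\ \E\Bigg[\sum_{j:\,c_j>0}\bigg(1-\frac1e-\sqrt{\frac2{c_j}}\bigg)\,w(O_j)\Bigg].
\]
\end{theorem}

The algorithm knows nothing about types, supplies or bundles. Section~\ref{sec:model} derives the following consequences, each valid for all matroids.

\begin{itemize}
\item \textbf{Large Capacities.} Suppose each arriving set comes with a limit, at least $b$, on how many of its elements may be selected. Then the ratio is at least $1-\frac1e-\sqrt{2/b}$.
\item \textbf{Few Types.} With unit weights and $K$ types, $\E|I|\ge(1-\frac1e)\OPT-\sqrt{2K\cdot\OPT}$. Individual types may be rare.
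\item \textbf{Nested Items.} With unit weights, if the spans of the items form $K$ chains under inclusion, then $\E|I|\ge(1-\frac1e)\OPT-4K^{1/3}\OPT^{2/3}$. Here all items may have different types. The case $K=1$ already contains the hard instance of \cite{KVV90}.
\end{itemize}

We fall short of the unrestricted problem. An instance need not have a near-optimal bundled solution with large capacities, and we do not know whether $1-\frac1e$ is attainable on all instances.

\subsection{Techniques and Contributions}

Our auxiliary objective has the same form as that of Patton \cite{Pat26}. For a concave objective $f$, the function $f_t(\mathbf x)=t f(\mathbf x/t)$ is the value of an allocation $\mathbf x$ in a market whose offline capacities are scaled by $t$. Patton's algorithm is greedy for the mixture $\frac1{e-1}\int_0^1e^tf_t(\mathbf x)\,dt$. Its analysis can be read as follows. The derivative $\partial_tf_t(\mathbf x)$ is the dual cost of the prices $\nabla f(\mathbf x/t)$, and $e^t(f_t+\partial_tf_t)$ is an exact derivative. So the mixture plus the averaged dual cost is at most $\frac e{e-1}f(\mathbf x)$, a property Patton calls \emph{balance}.

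A matroid has no copy at scale $t$ for $0<t<1$. We instead give each selected element a random \emph{level} in $[0,1]$, and let the set $I^t$ of selections with level at most $t$ stand in for the market at scale $t$. Our auxiliary objective is
\begin{equation}\label{eq:U}
U:=\frac1{e-1}\int_0^1e^t\,w(I^t)\,dt.
\end{equation}
For this to work, $I^t$ must use up at most a $t$ fraction of \emph{every} independent set, including sets of elements that have not yet arrived. Our main contribution is an online rule for drawing levels that has this property.

\paragraph{Algorithm}
Selecting $a$ at level $t$ raises $U$ by $w(a)\phi(t)$, where
\[
\phi(t):=\frac{e-e^t}{e-1}.
\]
We call this amount a \emph{bid}. For a price $0<p<w(a)$, let $t_a(p)$ be the level at which $a$ bids $p$. Put $t_a(p)=0$ for $w(a)\le p\le\infty$. Let $\prec$ order the elements by arrival, with a fixed order inside each item.

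\begin{algorithm}[h]
\caption{Greedy for $U$ with Random Levels}\label{alg:main}
Start with $I=\emptyset$. When item $j$ arrives:
\begin{enumerate}
\item For $a\in A_j$ and $p>0$, let
\[
L_a(p):=I\ \cup\bigcup_{k<j:\ p_k<p}A_k\ \cup\ \{a'\in A_j:a'\prec a\}.
\]
Compute $\theta_a:=\sup\{p>0:a\notin\spn(L_a(p))\}$, where $\sup\emptyset=0$.
\item Each $a\in A_j$ with $\theta_a>0$ independently draws a level $T_a$ uniformly from $[t_a(\theta_a),1]$ and bids $w(a)\phi(T_a)$.
\item Add the highest bidder to $I$ and let the \emph{price} $p_j$ be its bid. If there is no bid, set $p_j=0$.
\end{enumerate}
\end{algorithm}

A bidder lies outside $\spn(I)$, so $I$ stays independent. The set $L_a(p)$ grows with $p$ and changes only at $p_1,\dots,p_{j-1}$, so a binary search finds $\theta_a$.

For intuition, consider a matching instance. A free offline vertex that lost an earlier item at price $p_k$ is known to bid less than $p_k$, and $\theta_a$ is the smallest such bound. The algorithm is then that of \cite{KVV90,AGKM11}, with the ranks sampled lazily. In a general matroid, the same bound is passed on to whatever the earlier items span.

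\paragraph{Analysis}
We first show that the algorithm has the same output distribution as an offline auction in which one price falls for all items together. In that auction, the elements that can be selected next are always jointly independent of the current selection, and each is selected at a known rate. The known rates give an analogue of Patton's balance property, as an identity in expectation. Joint independence gives a coupling in which each element of any fixed independent set survives to level $t$ independently with probability $1-t$.

The remaining difficulty is that an item's price may be correlated with which of its benchmark elements survive. The analysis of \textsc{Ranking} handles this by deleting one offline vertex and using monotonicity \cite{DJK13}, a step for which we know no analogue in general matroids. We allow an arbitrary correlation and pay for the fluctuation in the number of survivors of each bundle. This is the source of the term $\sqrt{2/c_j}$.

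Two further ideas are borrowed. Viewing \textsc{Ranking} in order of rank instead of arrival goes back to \cite{KVV90}. Our coupling follows the exchange argument for residual random greedy of Buchbinder, Feldman, Naor and Schwartz \cite{BFNS14}, which rests on Brualdi's lemma \cite{Bru69}.

\subsection{Further Related Work}

\paragraph{Other Models of Online Matroid Intersection}
Guruganesh and Singla \cite{GS17} beat $\frac12$ for two arbitrary matroids whose elements arrive singly in random order. Buchbinder, Gupta, Hathcock, Karlin and Sarkar \cite{BGHKS24} use the same arrivals as we do, but maintain an optimal solution and bound the number of changes made to it.

\paragraph{Rounding and Indivisible Items}
For edge-weighted matching with free disposal, a line of work beginning with Fahrbach, Huang, Tao and Zadimoghaddam \cite{FHTZ22} beats $\frac12$ by negatively correlated rounding; see \cite{HPYZ26,FH26} for recent progress. Those methods track each offline vertex separately, and a general matroid has no such decomposition. For general submodular valuations, no polynomial-time algorithm beats $\frac12$ unless $\mathrm{NP}=\mathrm{RP}$ \cite{KPV13}.

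\section{Properties of our Model}\label{sec:model}

From now on, $\gamma:=1-\frac1e$. This section deduces Theorem~\ref{thm:supply} and the listed consequences from Theorem~\ref{thm:main}, and records what cannot be done in large supply.

\subsection{Constructing Bundled Solutions}

\begin{lemma}[Consequences of Theorem~\ref{thm:main}]\label{lem:examples}
Algorithm~\ref{alg:main} has the following guarantees.
\begin{enumerate}
\item \textbf{Large Supply.} With supply $b$, we have $\E[w(I)]\ge(\gamma-\sqrt{2/b})\,\OPT$.
\item \textbf{Few Types.} With unit weights and $K$ types, $\E|I|\ge\gamma\,\OPT-\sqrt{2K\cdot\OPT}$.
\item \textbf{Nested Items.} Suppose the weights are $1$ and the items can be split into $K$ classes, in each of which the spans are totally ordered by inclusion. Then $\E|I|\ge\gamma\,\OPT-4K^{1/3}\OPT^{2/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an optimal solution. In each construction, any item not mentioned gets $c_j=0$ and $O_j=\emptyset$.

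For a type $\tau$, let $k_\tau$ be its number of items, and let $O_\tau$ be the set of optimal elements taken from these items. Pick one item $j$ of type $\tau$ uniformly at random and set $(c_j,O_j)=(k_\tau,O_\tau)$. Doing this for every type gives a bundled solution, so
\[
\E[w(I)]\ge\gamma\,\OPT-\sum_\tau\sqrt{2/k_\tau}\;w(O_\tau).
\]
This proves (1). With unit weights, $|O_\tau|\le k_\tau$ bounds the sum by $\sum_\tau\sqrt{2|O_\tau|}$, and Cauchy--Schwarz gives (2).

For (3), assume $K\le\OPT$, as otherwise the bound is trivial. Let $b=\lceil(\OPT/K)^{2/3}\rceil$. In each class, list the items used by the optimum from largest span to smallest, and cut the list into consecutive groups of size $b$, the last possibly smaller. From each group but the last, pick a uniformly random item $j$. Set $c_j=b$, and let $O_j$ consist of the optimal elements of the next group, which lie in $\spn(A_j)$. This bundled solution omits only the first group of each class. Hence
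\[
\E|I|\ge\gamma\,\OPT-bK-\sqrt{2/b}\;\OPT\ge\gamma\,\OPT-(2+\sqrt2)K^{1/3}\OPT^{2/3}.\qedhere
\]
\end{proof}

A set from which up to $c$ elements may be selected is equivalent to $c$ consecutive items offering parallel copies of it. So part (1) also covers large capacities.

\subsection{Limits in Large Supply}

The first part of the next proposition completes Theorem~\ref{thm:supply}. The second shows that the theorem does not follow by attaching a lossless rounding scheme to a fractional algorithm. Both are proved in Appendix~\ref{apx:limits}.

\begin{proposition}\label{prop:limits}
Fix any $b\ge1$, and consider instances with unit weights and supply $b$.
\begin{enumerate}
\item No randomized algorithm has competitive ratio above $\gamma$.
\item Suppose an algorithm is also given, online, a vector $\mathbf x$ in the matroid polytope with $\mathbf x(A_j)\le1$ for every $j$. It cannot guarantee $\E|I|>\frac{11}{12}\mathbf x(A)$, even for graphic matroids.
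\end{enumerate}
\end{proposition}

\section{Primal-Dual Proof of Theorem~\ref{thm:main}}

We begin by describing the algorithm in order of price. Give each element $a$ an independent Poisson process of levels on $[0,1)$ with intensity $dt/(1-t)$. A point at level $t$ is an \emph{alarm} of $a$ at price $w(a)\phi(t)$. Almost surely, all alarms have distinct prices and only finitely many lie above any $p>0$.

Write $z_a(p):=1-t_a(p)$. For $0<p<w(a)$ we have $t_a(p)=\ln\big(e-(e-1)p/w(a)\big)$, so the alarms of $a$ occur at rate
\begin{equation}\label{eq:rate}
\lambda_a(p)=\frac{z_a'(p)}{z_a(p)}=\frac1{z_a(p)\,\big(w(a)/\gamma-p\big)}
\end{equation}
per unit of price. For $p\ge w(a)$ we set $\lambda_a(p)=0$. Both $z_a$ and $\lambda_a$ depend only on the owner of $a$.

\begin{definition}\label{def:auction}
Given a selection $I$, call item $j$ \emph{open} if $I\cap A_j=\emptyset$. An element is \emph{live} if it belongs to $I$ or to an open item. It is \emph{eligible} if it belongs to an open item and is not spanned by the live elements that precede it in $\prec$.

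The \emph{descending auction} starts with $I=\emptyset$ and lowers the price from $\max_iw_i$ to $0$. Whenever it meets an alarm of an eligible element, it adds that element to $I$. We write $I(p)$ and $B(p)$ for the selected and the eligible elements at price $p$. We write $p_j$ for the price at which item $j$ closes, with $p_j=0$ if it never does.
\end{definition}

As $p$ falls, $I(p)$ is thus a finite-state Markov chain in which each $a\in B(p)$ is selected at rate $\lambda_a(p)$.

\begin{proposition}\label{prop:auction}
The descending auction has the following properties.
\begin{enumerate}
\item At every price $p$, the set $I(p)\cup B(p)$ is a basis of the live elements.
\item Its final selection and prices $p_1,\dots,p_n$ have the same joint distribution as those of Algorithm~\ref{alg:main}.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), note that the set of live elements only shrinks. A selected element was outside the span of its live predecessors when it was selected, so it stays outside. Hence $I(p)\cup B(p)$ consists of exactly the live elements that are not spanned by their live predecessors. This is the greedy basis for the order $\prec$.

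For (2), we induct on $j$. Whether an element is eligible depends only on its own item and on earlier ones. So the selections and prices of items $1,\dots,j-1$ are functions of the alarms of those items. Condition on these alarms. If item $j$ is open at a price $p\notin\{p_1,\dots,p_{j-1}\}$, then the live predecessors of $a\in A_j$ are exactly $L_a(p)$. Thus, while $j$ is open, $a$ is eligible below $\theta_a$ and ineligible above it.

It follows that item $j$ closes at the first alarm of any $a\in A_j$ that lies below its threshold $\theta_a$. If $\theta_a>0$ and $s=t_a(\theta_a)$, the probability that $a$ has no point in $(s,t]$ is
\[
\exp\Big(-\int_s^t\frac{du}{1-u}\Big)=\frac{1-t}{1-s}.
\]
So the level of the first such alarm of $a$ is uniform on $[s,1]$, independently over $a\in A_j$. This is the rule in Algorithm~\ref{alg:main}.
\end{proof}

\paragraph{Dual Variables}
We work with the auction from here on. The dual variable of item $j$ is its price. A selection of $a$ at level $t$ contributes $w(a)\phi(t)$ to \eqref{eq:U}, so
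\[
U=\sum_jp_j.
\]
The dual cost on the matroid side counts the eligible elements, rescaled by the fraction of the market that remains:
\[
R:=\int_0^\infty\sum_{a\in B(p):\ w(a)>p}\frac1{z_a(p)}\;dp.
\]
The theorem rests on two facts about these quantities. The first replaces weak duality, and the second is an analogue of the balance property of \cite{Pat26}.

\begin{lemma}[Approximate Weak Duality]\label{lem:duality}
For any fixed outcome $(c_j,O_j)_{j\in[n]}$ of a bundled solution,
\[
\gamma\,\E\Big[\sum_jc_jp_j+R\Big]\ \ge\sum_{j:\,c_j>0}\big(\gamma-\sqrt{2/c_j}\big)\,w(O_j).
\]
\end{lemma}

\begin{lemma}[Balance]\label{lem:balance}
We have $\frac1\gamma\E[w(I)]=\E[U+R]$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\E[c_j]\le1$ and prices are nonnegative, Lemma~\ref{lem:balance} gives
\[
\E[w(I)]=\gamma\Big(\sum_j\E[p_j]+\E[R]\Big)\ge\gamma\Big(\sum_j\E[c_j]\,\E[p_j]+\E[R]\Big).
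\]
The last expression is the average of the left side of Lemma~\ref{lem:duality} over the outcomes of the bundled solution.
\end{proof}

\subsection{Existence of Independent Survivors}

The next lemma is the precise sense in which the selections up to level $t$ use at most a $t$ fraction of the matroid. The set $S(p)$ is used only in the analysis.

\begin{lemma}\label{lem:survive}
Let $O$ be an independent set. The auction can be coupled with random sets $S(p)\subseteq O$ so that, for every $p>0$,
\begin{enumerate}
\item $S(p)$ is disjoint from $I(p)$, and $I(p)\cup S(p)$ is independent;
\item $S(p)$ contains each $o\in O$ independently with probability $z_o(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a reachable selection $I$ with eligible set $B$, and a set $S\subseteq O$ satisfying (1). Both $S$ and $B$ are independent in the contraction $M/I$, the latter by Proposition~\ref{prop:auction}. Let $B'=B\cap\spn(I\cup S)$. Each $a\in B'$ is spanned in $M/I$ by a unique minimal set $C_a\subseteq S$. Since $M/I$ is a direct sum, all elements of $C_a$ have the same owner as $a$.

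Any $X\subseteq B'$ is independent in $M/I$ and is spanned there by $\bigcup_{a\in X}C_a$, so this union has at least $|X|$ elements. By Hall's theorem there is an injection $\sigma:B'\to S$ with $\sigma(a)\in C_a$. Fix one such injection for every pair $(I,S)$.

Now give each $o\in O$ an independent Poisson process of \emph{spare} alarms, with rate $\lambda_o$. Start from $S=O$, and update $S$ as the price falls:
\begin{itemize}
\item When the auction selects $a\in B'$, delete $\sigma(a)$ from $S$.
\item When the auction selects $a\in B\setminus B'$, leave $S$ unchanged.
\item At a spare alarm of some $o\in S\setminus\sigma(B')$, delete $o$ from $S$.
\end{itemize}
These updates do not affect the auction, and each preserves (1). In the first case $a\notin\spn(I\cup S\setminus\{\sigma(a)\})$, because $\sigma(a)\in C_a$. In the second case $a\notin\spn(I\cup S)$. In the third case $S$ merely shrinks.

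For (2), note that $(I(p),S(p))$ is a finite-state Markov chain. In every state, each $o\in S$ is deleted at rate exactly $\lambda_o(p)$, either through its unique partner in $B'$ or through its spare alarm. No transition deletes two elements. Summing the forward equations over $I$, we find that $\p_{\,}(S):=\Pr[S(p)=S]$, written $\pi_p(S)$ below, satisfies
\[
-\frac d{dp}\pi_p(S)=\sum_{o\in O\setminus S}\lambda_o(p)\,\pi_p(S\cup\{o\})-\sum_{o\in S}\lambda_o(p)\,\pi_p(S)
\]
for $p\notin\{w_1,\dots,w_m\}$, with $\pi_p(O)=1$ for $p\ge\max_iw_i$. The rates are bounded away from $p=0$, so this linear system has a unique continuous solution. Since $z_o'=\lambda_oz_o$, that solution is $\prod_{o\in S}z_o(p)\prod_{o\in O\setminus S}(1-z_o(p))$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:duality}]
Apply Lemma~\ref{lem:survive} to $O=\bigcup_jO_j$. Define the rescaled number of survivors of bundle $j$ by
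\[
N_j(p):=\sum_{o\in O_j\cap S(p):\ w(o)>p}\frac1{z_o(p)}.
\]

We first compare survivors with eligible elements. Fix $p$, and let $X$ be the union of the sets $O_j\cap S(p)$ over the open items $j$. Then $X$ is independent in $M/I(p)$. It is spanned by the live elements, so by Proposition~\ref{prop:auction} it is spanned by $B(p)$ in $M/I(p)$. As this matroid is a direct sum, each agent owns at least as many elements of $B(p)$ as of $X$. Item $j$ is open whenever $p>p_j$, and therefore
\[
R\ge\sum_j\int_{p_j}^\infty N_j(p)\,dp.
\]
Writing $c_jp_j=\int_0^{p_j}c_j\,dp$, we obtain
\begin{equation}\label{eq:min}
\sum_jc_jp_j+R\ \ge\ \sum_j\int_0^\infty\min\{c_j,N_j(p)\}\,dp.
\end{equation}
The prices $p_j$ do not appear on the right, so their correlation with the survivors no longer matters.

Fix $j$ with $O_j\ne\emptyset$, and abbreviate $c=c_j$, $N=N_j$ and $W=w(O_j)$. By Lemma~\ref{lem:survive}, the mean of $N(p)$ is $\mu(p)=|\{o\in O_j:w(o)>p\}|$. Thus
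\[
\int_0^\infty\mu(p)\,dp=W\qquad\text{and}\qquad\mu(p)\le\min\{c,\,W/p\}.
\]
Since $\min\{c,N\}=N-(N-c)^+$, the lemma follows from \eqref{eq:min} once we prove
\begin{equation}\label{eq:excess}
\gamma\int_0^\infty\E\big[(N(p)-c)^+\big]\,dp\ \le\ W\sqrt{2/c}.
\end{equation}

The inequality $e^t\ge et$ gives $\phi(t)\le(1-t)/\gamma$, and hence $z_o(p)\ge\gamma p/w(o)$ for $p<w(o)$. By independence, the variance of $N(p)$ is
\[
v(p)=\sum_{o\in O_j:\ w(o)>p}\frac{1-z_o(p)}{z_o(p)}\le\frac W{\gamma p}.
\]
We split the integral in \eqref{eq:excess} at $p=2W/c$. Below this price, we use $\mu\le c$ to get
\[
\E[(N-c)^+]\le\E[(N-\mu)^+]=\tfrac12\E|N-\mu|\le\tfrac12\sqrt v.
\]
This range contributes at most
\[
\frac\gamma2\int_0^{2W/c}\sqrt{\frac W{\gamma p}}\;dp=W\sqrt{\frac{2\gamma}c}.
\]
Above this price we have $d:=c-\mu\ge c/2$. The inequality $(x-d)^+\le x^2/(4d)$, applied to $x=N-\mu$, gives $\E[(N-c)^+]\le v/(2c)$. Also $N(p)=0$ for $p\ge W$. So this range contributes nothing if $c\le2$, and otherwise at most
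\[
\gamma\int_{2W/c}^W\frac W{2c\gamma p}\;dp=\frac W{2c}\ln\frac c2\le\frac W{e\sqrt{2c}},
\]
where we used $\ln u\le\frac2e\sqrt u$. Finally, $\sqrt{2\gamma}+\frac1{e\sqrt2}<1.125+0.261<\sqrt2$, which proves \eqref{eq:excess}.
\end{proof}

\subsection{Balance of the Auxiliary Objective}

It remains to prove Lemma~\ref{lem:balance}. This is the step that needs the exact weight $e^t$ in \eqref{eq:U}. That weight gives $\phi-\phi'=1/\gamma$, which is why the factor $w(a)/\gamma-p$ appears in \eqref{eq:rate}.

\begin{proof}[Proof of Lemma~\ref{lem:balance}]
Selecting $a$ at price $p$ increases $w(I)/\gamma-U$ by $w(a)/\gamma-p\ge0$. An eligible element $a$ is selected at rate $\lambda_a(p)$, and no other element is selected. All terms below are nonnegative, so we may integrate all the way down to $p=0$:
\begin{align*}
\E\Big[\frac{w(I)}\gamma-U\Big]
&=\E\int_0^\infty\sum_{a\in B(p)}\Big(\frac{w(a)}\gamma-p\Big)\lambda_a(p)\,dp\\
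&=\E\int_0^\infty\sum_{a\in B(p):\ w(a)>p}\frac1{z_a(p)}\,dp&&\text{by \eqref{eq:rate},}\\
&=\E[R].&&\qedhere
\end{align*}
\end{proof}

\appendix
\section{Missing Proof for Proposition~\ref{prop:limits}}\label{apx:limits}

In both parts we give a random instance and bound the expected value of any deterministic algorithm. Averaging then covers randomized algorithms.

For (1), we replicate the instance of \cite{KVV90}. Take $N$ groups of $b$ offline vertices each, and number the groups by a hidden, uniformly random permutation. In phase $k=1,\dots,N$, a batch of $b$ items arrives, each adjacent to all vertices of groups $k,\dots,N$. The elements are the edges, and edges at the same offline vertex are parallel. The instance has supply $b$ and $\OPT=bN$.

Given everything seen through phase $k$, each of the $N-k+1$ remaining groups is equally likely to be group $i$, for any $i\ge k$. So group $i$ receives at most $b/(N-k+1)$ items in expectation during that phase. It also receives at most $b$ items in total. Hence
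\[
\frac{\E|I|}{\OPT}\le\frac1N\sum_{i=1}^N\min\Big\{1,\sum_{k=1}^i\frac1{N-k+1}\Big\}.
\]
As $N\to\infty$, the right side tends to $\int_0^1\min\{1,-\ln(1-u)\}\,du=1-\frac1e$.

For (2), take $2b$ vertex-disjoint triangles, each with sides labeled $1,2,3$. An item of \emph{kind} $\ell$ offers a parallel copy of side $\ell$ in every triangle, and $\mathbf x$ puts mass $\frac1{2b}$ on each of these copies. Four batches of $b$ items arrive, of kinds $1,2,3,\ell^*$, where $\ell^*$ is uniform on $\{1,2,3\}$. In each triangle, side $\ell^*$ has total mass $1$ and the other two sides have mass $\frac12$ each. So $\mathbf x$ lies in the graphic matroid polytope, and $\mathbf x(A)=4b$ equals the rank.

After three batches, let $n_0$ count the triangles with no selected edge, and let $n_\ell$ count those in which only side $\ell$ is selected. At most $3b$ edges have been selected, so
\[
2n_0+n_1+n_2+n_3\ge b.
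\]
Each triangle counted by $n_0$ or $n_{\ell^*}$ ends with at most one selected edge. The expected number of such triangles is $n_0+\frac13(n_1+n_2+n_3)\ge b/3$. Therefore $\E|I|\le4b-b/3=\frac{11}{12}\mathbf x(A)$. \qed

\end{document}
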